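\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}

\title{Born-Infeld solitons in every homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Born-Infeld energy
$$\int_{\mathbb{R}^N}\Big(1-\sqrt{1-|\nabla u|^2}+V(u)\Big)\,dx,\qquad N\ge3,$$
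for maps $u$ into a closed Riemannian manifold $M$ that are constant at infinity, with $V\ge0$. We prove that every local minimizer satisfies $\sup|\nabla u|<1$ and solves the field equation, with no restriction on the dimension or on the curvature of $M$. If the vacuum is nondegenerate and has an irreducible symmetry group, as for spheres and simple Lie groups with the usual mass term, then every class of $\pi_N(M)$ contains a smooth minimizer. Without symmetry, every class splits into at most $2\dim M$ such solitons, and splitting does occur. A general class of singular operators is allowed, and the zero mass case is also considered.
\end{abstract}
\maketitle

\section{Introduction}

Born and Infeld \cite{BI} modified Maxwell's Lagrangian so that the field strength has an upper bound. They wanted a theory in which particles have finite energy and are described by the field alone. The static theory leads to the operator
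\[
\mathcal Q(u)=-\dv\Big(\frac{\n u}{\sqrt{1-|\n u|^2}}\Big),
\]
which also gives the mean curvature of a spacelike graph in Minkowski space.

For the equation $\mathcal Q(u)=\rho$, it is easy to minimize the energy under the constraint $|\n u|\le1$. The difficulty is to show that the minimizer solves the equation. Bartnik and Simon \cite{BS} did this for bounded $\rho$ in bounded domains. See \cite{BDP} for the whole space and \cite{BIMM1,DM} for unbounded charges.

The nonlinear problem
\begin{equation}\label{scalar}
\mathcal Q(u)=g(u)\qquad\text{in }\RN
\end{equation}
was solved in \cite{BDD} for supercritical powers. Mederski and Pomponio \cite{MP} found finite energy solutions for nonlinearities of Berestycki-Lions type \cite{BL} and for a general class of operators. Later work gave infinitely many radial and nonradial solutions \cite{BIMM2}, ground states \cite{BIM}, and, for pure powers, uniqueness \cite{Luo} and a Liouville theorem \cite{MWWY}.

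These solutions of \eqref{scalar} are real valued and are found as saddle points, for a potential energy that is negative somewhere. A model of a particle should instead have a nonnegative energy density and should be a local minimizer of the energy. Derrick \cite{Der} showed that this is impossible for the Dirichlet integral when $N\ge3$. The known way out is to take a field with a topological charge and a kinetic term of higher order. For the $p$-Laplacian model of Benci, d'Avenia, Fortunato and Pisani \cite{BDFP}, there is a minimizer among all fields of nonzero charge, and there are symmetric solutions of every charge. For the Skyrme model, minimizers exist in degree $\pm1$, while in other degrees the existence theorems of \cite{Est,LY} assume a strict binding inequality. Pavlovskii \cite{Pav} proposed the Born-Infeld kinetic term for maps $\R^3\to\Sp^3$ and studied spherically symmetric solitons.

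Our aim is to prove that the Born-Infeld model has smooth minimizing solitons of every topological charge. There are two obstacles. First, the regularity theory quoted above concerns real valued functions, and its geometric tools are not available for systems. Second, a minimizing sequence can break into lumps that move apart.

Let $N\ge3$. Let $M\subset\R^d$ be a smooth closed connected submanifold of dimension $k\ge2$, with second fundamental form $\II$, and fix $p\in M$. By Nash's theorem this covers every closed Riemannian target. We consider
\begin{equation}\label{eq}
\begin{cases}
-\dv\big(a(|\n u|^2)\n u\big)+a(|\n u|^2)\,\II_u(\n u,\n u)=-\n_MV(u)&\text{in }\RN,\\
u(x)\in M,\qquad u(x)\to p\quad\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $|\n u|^2=\sum_i|\de_iu|^2$ and $\II_u(\n u,\n u)=\sum_i\II_u(\de_iu,\de_iu)$. The assumptions on $a$ are:
\begin{itemize}
\item[(a0)] $a\in C^\infty([0,1))$ is positive and $s\mapsto sa(s)$ is strictly convex;
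\item[(a1)] $a(s)\to+\infty$ as $s\to1^-$;
\item[(a2)] $a'\le Ca^q$ on $[0,1)$, for some $C,q>0$.
\end{itemize}
Apart from smoothness, (a0) and (a1) are the assumptions of \cite{MP}. All three hold for $a(s)=(1-s)^{-\nu}$ with $\nu>0$, and $\nu=1/2$ is the Born-Infeld case. On the potential we assume
\begin{itemize}
\item[(V0)] $V\in C^1(M)$, $V\ge0$ and $V(p)=0$,
\end{itemize}
together with one of the following conditions for $y\in M$ near $p$:
\begin{itemize}
\item[(V1)] (\emph{positive mass}) $c|y-p|^\gamma\le V(y)\le C|y-p|^\gamma$ for some $\gamma>1$;
\item[(V1$'$)] (\emph{zero mass}) $V(y)\le C|y-p|^{2^*}$, where $2^*=2N/(N-2)$.
\end{itemize}
The main instance of (V1) is
\begin{itemize}
\item[(V2)] $V\in C^\infty(M)$ and the Hessian of $V$ at $p$ is positive definite.
\end{itemize}

Put $F(s)=\frac12\int_0^sa(t)\,dt$ for $s\le1$ and $F(s)=+\infty$ for $s>1$. Let $\X$ be the set of Lipschitz maps $u:\RN\to M$ such that $|\n u|\le1$ a.e.\ and $u\to p$ at infinity. Each $u\in\X$ has a class $[u]\in\pi_N(M,p)$, and we define
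\[
E(u)=\irn\big(F(|\n u|^2)+V(u)\big)\,dx,\qquad m_\alpha=\inf\{E(u):u\in\X,\ [u]=\alpha\}.
\]
A map $u\in\X$ with $E(u)<\infty$ is a \emph{local minimizer} if $E(u)\le E(v)$ for all $v\in\X$ uniformly close to $u$. A minimizer in a class is a local minimizer.

The main result is the following.

\begin{Th}\label{main}
Assume {\rm(a0)--(a2)}, {\rm(V0)} and {\rm(V2)}. Suppose that a compact connected group $\cG$ of isometries of $M$ fixes $p$, preserves $V$ and acts irreducibly on $T_pM$. Then $m_\alpha$ is attained for every $\alpha\in\pi_N(M,p)$. Every minimizer is a smooth solution of \eqref{eq}, satisfies $\sup|\n u|<1$ and tends to $p$ exponentially. Every minimizing sequence has a subsequence which, after translations, converges uniformly to a minimizer, with gradients converging in $L^2$.
\end{Th}

The theorem applies to spheres, to compact simple Lie groups and to all irreducible symmetric spaces of compact type, with any $V$ satisfying (V0) and (V2) that depends only on the distance from $p$. For $N=3$ it gives a smooth Born-Infeld Skyrmion of every degree ($M=\Sp^3$) and a smooth Hopf soliton of every Hopf invariant ($M=\Sp^2$).

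The regularity assertion comes from a general theorem, a counterpart for systems on $\RN$ of the result of Bartnik and Simon. It needs no symmetry and allows a merely continuous nonlinearity.

\begin{Th}\label{reg}
Assume {\rm(a0)--(a2)}. Let $u\in\X$ satisfy $\irn F(|\n u|^2)\,dx<\infty$. Suppose that there are $\Lambda,\delta_0>0$ such that
\begin{equation}\label{almost}
\irn F(|\n u|^2)\,dx\le\irn F(|\n v|^2)\,dx+\Lambda|v-u|_1\quad\text{for all }v\in\X\text{ with }|v-u|_\infty\le\delta_0.
\end{equation}
Then $\n u$ is uniformly H\"older continuous and $\sup|\n u|<1$.

In particular, under {\rm(V0)} every local minimizer of $E$ has these properties and is a weak solution of \eqref{eq}. If $V$ is smooth, it is smooth with bounded derivatives of all orders.
\end{Th}

For a general target and a general potential we prove the following.

\begin{Th}\label{general}
Assume {\rm(a0)--(a2)}, {\rm(V0)}, and either {\rm(V1)} or {\rm(V1$'$)}. For every $\alpha\ne0$ there are nonzero classes $\alpha_1,\dots,\alpha_l$ such that
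\begin{equation}\label{split}
\alpha=\alpha_1+\dots+\alpha_l,\qquad m_\alpha=m_{\alpha_1}+\dots+m_{\alpha_l},
\end{equation}
and each $m_{\alpha_i}$ is attained by a solution of \eqref{eq}. Moreover:
\begin{itemize}
\item[(i)] if {\rm(V2)} holds, then $l\le2\dim M$;
\item[(ii)] if {\rm(V1)} holds with $\gamma<2$, then every $m_\alpha$ is attained, and the minimizers equal $p$ outside a ball;
\item[(iii)] if $N=3$ and $M=\Sp^2$, then $m_\alpha$ is attained for infinitely many $\alpha$;
\item[(iv)] if $N=3$, $M$ is the unit sphere $\Sp^3$, $V=0$ and $a(s)=(1-s)^{-1/2}$, then $m_1$ and $m_{-1}$ are attained.
\end{itemize}
\end{Th}

Irreducibility cannot be dropped from Theorem \ref{main}; see Remark \ref{product}. Part (iv) concerns the model of \cite{Pav}. We do not know whether that massless model has a minimizer in every degree, and we do not study dynamical stability.

The last result concerns the vector version of \eqref{scalar} itself. The Berestycki-Lions condition, that the primitive of $g$ be positive somewhere, is necessary for the Laplacian. It is not necessary for Born-Infeld systems.

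\begin{Cor}\label{flat}
Assume {\rm(a0)--(a2)}. Let $p\in\Sp^N$ and $V_\lambda(y)=\lambda(|y|^2-1)^2+|y-p|^2$ for $y\in\R^{N+1}$. For all large $\lambda$, the system $-\dv(a(|\n u|^2)\n u)=-\n V_\lambda(u)$ has a smooth nonconstant solution $u:\RN\to\R^{N+1}$ of finite energy, which tends to $p$ at infinity and is a local minimizer of the energy.
\end{Cor}

As in \cite{BDD,MP}, we truncate $a$ and look for a gradient bound independent of the truncation. In those papers the bound comes from integrating the radial equation. Here we combine the Bochner identity with the divergence identity for the stress tensor, and apply De Giorgi's method to
\[
\log a(|\n u|^2)+\tfrac K2|u-\tilde u|^2+\psi(x).
\]
In this expression $\tilde u$ is a smooth uniform approximation of $u$, and $\psi$ is bounded and very convex where $\tilde u\neq p$. The second term absorbs the curvature of $M$. This device is classical for harmonic maps with small image \cite{HKW}; subtracting $\tilde u$ removes the smallness condition, and $\psi$ compensates for the resulting error.

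The splitting \eqref{split} follows the concentration-compactness scheme of \cite{Est,LY}. To exclude splitting we show that two distant solitons can be oriented so that they attract. This idea goes back to Skyrme. It was developed by Manton, Schroers and Singer \cite{MSS} for massless Skyrme solitons, under a regularity hypothesis and a restriction on their multipole orders. For exponential tails the interaction is estimated as in \cite{BaLi}, once we have shown that the leading term of a tail cannot vanish.

Section \ref{sec2} contains the functional setting, the splitting of minimizing sequences and the truncation. Theorem \ref{reg} is proved in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} treat the positive mass case and the zero mass case.

We write $|\cdot|_r$ for the norm of $L^r(\RN)$ and $B_r(x)$ for a ball, with $B_r=B_r(0)$. The letters $c,C$ denote positive constants that may vary. Repeated indices of derivatives are summed. The nearest point projection onto $M$ is denoted by $\Pi$; it is smooth near $M$, and its differential has operator norm at most $1+C\operatorname{dist}(\cdot,M)$. For $y\in M$, $Q(y)=d\Pi(y)$ is the orthogonal projection onto $T_yM$. Assumptions (a0)--(a2) and (V0) are in force throughout.

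\section{Functional framework}\label{sec2}

Since $\phi(s)=sa(s)$ is strictly convex and $\phi(0)=0$, we have $s\phi'>\phi$, that is, $a'>0$ on $(0,1)$. Convexity and (a1) also give $\liminf_{s\to1}\phi'/\phi\ge1/(1-s_0)$ for every $s_0<1$. Hence
\begin{equation}\label{kappa}
\kappa(s):=\frac{sa'(s)}{a(s)}\to+\infty\qquad\text{as }s\to1^-.
\end{equation}
The function $\xi\mapsto F(|\xi|^2)-\frac12a(0)|\xi|^2$ is nonnegative, convex and lower semicontinuous. So the energy on any open set is lower semicontinuous under locally uniform convergence. By the Sobolev inequality,
\begin{equation}\label{sob}
|u-p|_{2^*}^2\le C|\n u|_2^2\le CE(u)\qquad\text{for }u\in\X.
\end{equation}
We use repeatedly that a Lipschitz function in $L^r(\RN)$, $r<\infty$, tends to zero at infinity.

The class $[u]$ is unchanged by translations, dilations and $SO(N)$ rotations of $\RN$, and by uniformly small perturbations. Fix a small $\delta>0$ and a continuous map $\Theta:M\to M$ which equals $p$ on $\{|y-p|\le\delta\}$ and is homotopic to the identity relative to $p$.

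\begin{Lem}\label{classes}
Let $u_n,u^1,\dots,u^l\in\X$, and let $|y_n^i-y_n^j|\to\infty$ for $i\ne j$. Suppose that $u_n(\cdot+y_n^i)\to u^i$ locally uniformly, and that $|u_n-p|\le\delta$ outside $\bigcup_iB_R(y_n^i)$ for a fixed $R$. Then $[u_n]=\sum_i[u^i]$ for large $n$.
\end{Lem}

\begin{proof}
The map $\Theta\circ u_n$ equals $p$ outside $l$ disjoint balls, so its class is the sum of the classes of its restrictions to these balls. After translation, the $i$-th restriction converges uniformly to $\Theta\circ u^i$, which equals $p$ outside $B_R$.
\end{proof}

\begin{Lem}\label{subadd}
Assume {\rm(V1)} or {\rm(V1$'$)}. Then $c\le m_\alpha<\infty$ for $\alpha\ne0$, with $c>0$ independent of $\alpha$. The infimum $m_\alpha$ is unchanged if we use only maps equal to $p$ outside a ball, and $m_{\alpha+\beta}\le m_\alpha+m_\beta$.
\end{Lem}

\begin{proof}
Each class contains a smooth map equal to $p$ outside a ball, and a dilation of it has $|\n u|\le1/2$. So $m_\alpha<\infty$. If $[u]\ne0$, then $|u-p|>\delta$ at some point. Thus $|u-p|>\delta/2$ on a ball of radius $\delta/2$, and \eqref{sob} gives the lower bound.

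Let $E(u)<\infty$. Since $E(u(\cdot/\lambda))\le\lambda^NE(u)$ for $\lambda>1$, we may suppose that $|\n u|_\infty<1$. Put $w=u-p$, and take a cut-off $\eta$ with $\eta=1$ on $B_R$, $\eta=0$ outside $B_{2R}$ and $|\n\eta|\le1/R$. For large $R$, the map $v_R=\Pi(p+\eta w)$ belongs to $\X$, has the class of $u$, and has $|\n v_R|_\infty$ bounded away from $1$. By (V1) or (V1$'$), its energy outside $B_R$ is at most
\[
C\int_{B_{2R}\setminus B_R}\big(|\n w|^2+R^{-2}|w|^2+V(u)+|w|^{2^*}\big)\,dx.
\]
This tends to zero by \eqref{sob} and H\"older's inequality. Subadditivity follows by placing two such maps far apart.
\end{proof}

\begin{Prop}\label{profiles}
Assume {\rm(V1)} or {\rm(V1$'$)}, and let $\{u_n\}$ be a minimizing sequence for $m_\alpha$, $\alpha\ne0$. Along a subsequence, there are points $y_n^i$ and maps $u^i\in\X$, $1\le i\le l$, such that $u_n(\cdot+y_n^i)\to u^i$ locally uniformly. The classes $\alpha_i=[u^i]$ are nonzero, satisfy \eqref{split}, and $E(u^i)=m_{\alpha_i}$. If $l=1$, the convergence is uniform and the gradients converge in $L^2$.
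\end{Prop}

\begin{proof}
The set $S_n=\{|u_n-p|\ge\delta\}$ is nonempty. By \eqref{sob} and the Lipschitz bound, a maximal $\delta$-separated subset of $S_n$ has a bounded number of points. Passing to a subsequence, we group these points into clusters. We obtain $R>0$ and mutually diverging $y_n^i\in S_n$ with $S_n\subset\bigcup_iB_R(y_n^i)$.

We may assume that $u_n(\cdot+y_n^i)\to u^i$ locally uniformly. Each $u^i-p$ is nonzero and lies in $L^{2^*}$, so $u^i\in\X$. By Lemma \ref{classes}, $\alpha=\sum_i\alpha_i$. Lower semicontinuity and Lemma \ref{subadd} give
\[
\sum_iE(u^i)\le m_\alpha\le\sum_im_{\alpha_i}\le\sum_iE(u^i).
\]
Hence $m_{\alpha_i}=E(u^i)>0$, and so $\alpha_i\ne0$.

If $l=1$, then $E(u_n)\to E(u^1)$. Both $\frac12a(0)|\n u|_2^2$ and the rest of $E$ are lower semicontinuous, so $|\n u_n|_2\to|\n u^1|_2$. The translated gradients therefore converge in $L^2$. The maps converge in $L^{2^*}$, and uniformly because they are equi-Lipschitz.
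\end{proof}

We now introduce the truncation. For large integers $n$, in particular with $2n+2>N$, let $s_n$ be the largest solution of $\kappa(s)=n$. By \eqref{kappa}, $s_n\uparrow1$ and $\kappa\ge n$ on $[s_n,1)$. Define
\[
a_n(s)=\begin{cases}a(s)&\text{if }s\le s_n,\\ a(s_n)(s/s_n)^n&\text{if }s\ge s_n,\end{cases}
\qquad F_n(s)=\frac12\int_0^sa_n(t)\,dt.
\]
Then $a_n$ is increasing and $a_n'$ is locally Lipschitz. Moreover $F_n\uparrow F$ pointwise on $[0,\infty)$, and $F_n(s)$ is comparable to $s+s^{n+1}$, with constants depending on $n$.

Let $v:\RN\to\R^d$ satisfy $\irn F_n(|\n v|^2)\,dx<\infty$. Given a ball $B=B_r(x)$, let $\hat v$ be the unique minimizer of $\int_BF_n(|\n\hat v|^2)$ among $\R^d$-valued maps that equal $v$ on $\de B$. By uniqueness, $\hat v$ takes values in any closed ball of $\R^d$ that contains $v(\de B)$. The next lemma is a standard consequence of Uhlenbeck's theory.

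\begin{Lem}\label{holder}
Fix $n$. Suppose that, for some $\sigma\in(0,1]$ and all balls $B$ of radius $r\le r_0$,
\begin{equation}\label{omega}
\int_B\big(F_n(|\n v|^2)-F_n(|\n\hat v|^2)\big)\le Cr^\sigma\int_B\big(1+F_n(|\n v|^2)\big).
\end{equation}
Then $\n v$ is bounded and uniformly H\"older continuous.
\end{Lem}

\begin{proof}
Put $W(\xi)=a_n(|\xi|^2)^{1/2}\xi$, so that $|W(\xi)|^2$ is comparable to $F_n(|\xi|^2)$. For a field $Z$, let
\[
I(Z,\rho)=\int_{B_\rho(x)}|Z|^2,\qquad J(Z,\rho)=\min_{Z_0\ \text{constant}}\int_{B_\rho(x)}|Z-Z_0|^2.
\]
The function $\phi(t)=F_n(t^2)$ is $C^2$, $t\phi''$ is comparable to $\phi'$, and $|\phi''(t+h)-\phi''(t)|\le C\phi''(t)|h|/t$ for $|h|<t/2$. Under these conditions, \cite[Lemma 5.8 and Theorem 6.4]{DSV} give $\sigma'>0$ such that $\hat Z=W(\n\hat v)$ satisfies, for $\rho\le r$,
\[
I(\hat Z,\rho)\le C(\rho/r)^NI(\hat Z,r),\qquad J(\hat Z,\rho)\le C(\rho/r)^{N+\sigma'}J(\hat Z,r).
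\]
Let $Z=W(\n v)$. The Hessian of $F_n(|\xi|^2)$ is comparable to $(1+|\xi|)^{2n}\,\mathrm{Id}$. By the Euler-Lagrange equation of $\hat v$, the left side of \eqref{omega} is therefore at least $cI(Z-\hat Z,r)$. Hence
\[
I(Z,\rho)\le C\big((\rho/r)^N+r^\sigma\big)I(Z,r)+Cr^{N+\sigma}.
\]
The iteration lemma \cite[Chapter III, Lemma 2.1]{Gia} yields $I(Z,r)\le Cr^{N-\sigma/2}$ for small $r$, uniformly in $x$. It follows that
\[
J(Z,\rho)\le C(\rho/r)^{N+\sigma'}J(Z,r)+Cr^{N+\sigma/2}.
\]
By the same lemma and Campanato's theorem, $Z$ is bounded and uniformly H\"older continuous. So is $\n v$, because $W^{-1}$ is Lipschitz.
\end{proof}

\section{Regularity of minimizers}\label{sec3}

In this section $u$ satisfies the hypotheses of Theorem \ref{reg}. For a Lipschitz map $v:\RN\to M$ and $\xi\in C_c^\infty(\RN;\R^d)$ we have
\begin{equation}\label{firstvar}
\frac{d}{dt}\Big|_{t=0}\irn F_n\big(|\n\Pi(v+t\xi)|^2\big)\,dx=-\langle\tau_n(v),\xi\rangle,
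\end{equation}
where $\tau_n(v)=\dv(a_n(|\n v|^2)\n v)-a_n(|\n v|^2)\II_v(\n v,\n v)$.

\begin{Lem}\label{approx}
Along a subsequence, there are maps $v_n:\RN\to M$ with $v_n\to u$ uniformly and $|\n v_n|_2\le C$, such that:
\begin{itemize}
\item[(i)] $v_n\in C^1\cap W^{2,2}_{\rm loc}$, and $\n v_n(x)\to0$ as $|x|\to\infty$;
\item[(ii)] $f_n=\tau_n(v_n)$ is a field tangent to $M$ along $v_n$, and $|f_n|\le\Lambda+1$.
\end{itemize}
\end{Lem}

\begin{proof}
By the direct method, there is a minimizer $v_n$ of
\[
J_n(v)=\irn F_n(|\n v|^2)\,dx+(\Lambda+1)|v-u|_1
\]
among $v\in W^{1,1}_{\rm loc}(\RN;M)$ with $|v-u|_\infty\le\delta_0$. It satisfies $J_n(v_n)\le J_n(u)\le\irn F(|\n u|^2)$. Since $F_n$ increases with $n$, the gradients $\n v_n$ are bounded in $L^2\cap L^r$ for some $r>N$. So the $v_n$ are H\"older continuous, with exponent $\sigma$ and constant independent of $n$.

Along a subsequence, $v_n\to v$ locally uniformly, $\irn F_n(|\n v_n|^2)\to A$ and $|v_n-u|_1\to D$. By lower semicontinuity, $\irn F_j(|\n v|^2)\le A$ for every $j$. Thus $\irn F(|\n v|^2)\le A$. Also $|v-u|_1\le D$, so $v\in\X$. Now \eqref{almost} gives
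\[
A+(\Lambda+1)D\le\irn F(|\n u|^2)\,dx\le A+\Lambda D.
\]
Hence $D=0$, and $v_n\to u$ uniformly by equicontinuity. In particular $|v_n-u|_\infty\le\delta_0/2$ for large $n$.

Fix such an $n$. On a small ball $B_r(x)$ we have $|\hat v_n-v_n(x)|\le Cr^\sigma$. So we may replace $v_n$ by $\Pi(\hat v_n)$ on this ball. The replacement changes $|v_n-u|_1$ by at most $Cr^{N+\sigma}$, and
\[
F_n(|\n\Pi(\hat v_n)|^2)\le(1+Cr^\sigma)F_n(|\n\hat v_n|^2).
\]
Minimality gives \eqref{omega}. By Lemma \ref{holder}, $\n v_n$ is bounded and uniformly continuous. Being in $L^2$, it vanishes at infinity.

By \eqref{firstvar} and minimality, $|\langle\tau_n(v_n),\xi\rangle|\le(\Lambda+1)|Q(v_n)\xi|_1$. This proves (ii). Finally, $\dv(a_n(|\n v_n|^2)\n v_n)$ is bounded and the field $\xi\mapsto a_n(|\xi|^2)\xi$ is $C^1$ and strongly monotone. Difference quotients give $v_n\in W^{2,2}_{\rm loc}$.
\end{proof}

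The next proposition is the central estimate of the paper.

\begin{Prop}\label{gradient}
There is $\theta>0$ such that $|\n v_n|^2\le1-\theta$ in $\RN$ for all large $n$.
\end{Prop}

\begin{proof}
All constants in this proof are independent of $n$ and of the level $t$ introduced below. We abbreviate
\[
v=v_n,\quad f=f_n,\quad s=|\n v|^2,\quad \bar a=a_n(s),\quad P_{ij}=\de_iv\cdot\de_jv,\quad Y_j=f\cdot\de_jv.
\]
The matrix $P$ is positive semidefinite with trace $s$, so $s^2/N\le|P|^2\le s^2$. Let $c_M$ be a bound for $\II$. The field $H=\dv(\bar a\n v)$ satisfies
\begin{equation}\label{H}
H\cdot\de_jv=Y_j,\qquad |H|^2\le c_M^2\bar a^2s^2+(\Lambda+1)^2.
\end{equation}

\smallskip\noindent
{\sc Step 1}: \emph{the barrier.} Let $K=4N(4+Nc_M^2/2)$ and $\delta_1=(2K)^{-1/2}$. Since $u\to p$ at infinity, there are $R>0$ and $\tilde u\in p+C_c^\infty(B_R;\R^d)$ with $|u-\tilde u|\le\delta_1/2$. For large $n$ we then have $|v-\tilde u|\le\delta_1$. Put
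\[
L=K\sup\big(|\n\tilde u|^2+\delta_1|\n^2\tilde u|\big).
\]
Choose a smooth radial function $\psi$ such that $\psi'(r)=Lr$ for $r\le R$, $\psi'\ge0$ and $\psi''\ge-1$ everywhere, and $\psi'=0$ for large $r$. Then $\psi$ is bounded, $\n^2\psi\ge L\,\mathrm{Id}$ in $B_R$, and $\n^2\psi\ge-\mathrm{Id}$ in $\RN$. Define
\[
h=\psi+\tfrac K2|v-\tilde u|^2,\qquad z=\log\bar a+h.
\]
We have $|h|\le h_0$ for a constant $h_0$, and $|\n h|^2\le Cs$ where $s\ge1/2$. Moreover
\begin{align*}
P_{ij}\,\de_i(v-\tilde u)\cdot\de_j(v-\tilde u)&\ge\tfrac12|P|^2-s|\n\tilde u|^2,\\
K|P_{ij}\,(v-\tilde u)\cdot\de_{ij}v|&\le\tfrac12|\n^2v|^2+\tfrac12K^2\delta_1^2|P|^2=\tfrac12|\n^2v|^2+\tfrac K4|P|^2.
\end{align*}
Consequently, where $s\ge1/2$,
\begin{equation}\label{barrier}
\begin{aligned}
\tfrac12|\n^2v|^2+P:\n^2h&\ge\tfrac K4|P|^2+P:\n^2\psi-Ks\big(|\n\tilde u|^2+\delta_1|\n^2\tilde u|\big)\\
&\ge\frac{K}{4N}s^2-s\ge\Big(2+\frac{Nc_M^2}2\Big)s^2.
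\end{aligned}
\end{equation}

\smallskip\noindent
{\sc Step 2}: \emph{an integral identity.} Let $t>h_0+\log a(1/2)$ and $\vp=\vp_t=\min\{(z-t)_+,1\}$. The set $\{z>t\}$ is contained in the bounded set $\{s>1/2\}$. So $\vp\in W^{1,2}\cap L^\infty$ has compact support. Integrating by parts twice,
\[
\int\de_j(\bar a\,\de_iv)\cdot\de_i(\vp\,\de_jv)=\int H\cdot\de_j(\vp\,\de_jv).
\]
Expanding both sides gives the Bochner identity
\begin{equation}\label{bochner}
\int\n\vp\cdot\Big(\frac{\bar a}2\n s+P\n\bar a-Y\Big)+\int\vp\Big(\bar a|\n^2v|^2+\frac12\n\bar a\cdot\n s-H\cdot\Delta v\Big)=0.
\end{equation}
By \eqref{H} we also have the stress identity $\de_i(\bar aP_{ij})=Y_j+\frac{\bar a}2\de_js$. Testing it with $\vp\,\de_jh$, we obtain
\begin{equation}\label{stress}
\int\n\vp\cdot\bar aP\n h+\int\vp\Big(Y\cdot\n h+\frac{\bar a}2\n s\cdot\n h+\bar aP:\n^2h\Big)=0.
\end{equation}
Where $s\ge1/2$, set
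\[
\kappa_n=\frac{sa_n'(s)}{\bar a},\qquad b=\frac{\bar a^2}{2a_n'(s)}=\frac{\bar as}{2\kappa_n},
\]
so that $\frac{\bar a}2\n s=b\n\log\bar a$. The sum of \eqref{bochner} and \eqref{stress} is
\begin{equation}\label{sum}
\int\n\vp\cdot\big(b(\n z-\n h)+\bar aP\n z-Y\big)+\int\vp\,\mathcal R=0,
\end{equation}
where
\[
\mathcal R=\bar a|\n^2v|^2-H\cdot\Delta v+\bar aP:\n^2h+b|\n\log\bar a|^2+b\n\log\bar a\cdot\n h+Y\cdot\n h.
\]

\smallskip\noindent
{\sc Step 3}: \emph{a Caccioppoli inequality.} We have $|H\cdot\Delta v|\le\frac{\bar a}2|\n^2v|^2+\frac N{2\bar a}|H|^2$. The two terms of $\mathcal R$ that contain $b$ add up to at least $-\frac14b|\n h|^2$. By \eqref{H} and \eqref{barrier},
\[
\mathcal R\ge2\bar as^2-C\Big(\frac1{\bar a}+\frac{\bar as^2}{\kappa_n}+s\Big)\qquad\text{on }\{z>t\}.
\]
On this set $\bar a\ge e^{t-h_0}$ and $1/\kappa_n\le\max\{\eps(t),1/n\}$, where
\[
\eps(t)=\sup\{1/\kappa(s'):\ s'<1,\ a(s')\ge e^{t-h_0}\}.
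\]
By \eqref{kappa}, $\eps(t)\to0$ as $t\to\infty$. So there are $t_0,n_0$ such that $\mathcal R\ge\bar as^2\ge\bar a/4$ on $\{z>t\}$ whenever $t\ge t_0$ and $n\ge n_0$.

Let $D_t=\{t<z<t+1\}$. Almost everywhere, $\n\vp=\n z$ on $D_t$ and $\n\vp=0$ elsewhere. With $\zeta=\de_jz\,\de_jv\in\R^d$,
\[
\bar aP\n z\cdot\n z-Y\cdot\n z=\bar a|\zeta|^2-f\cdot\zeta\ge-\frac{(\Lambda+1)^2}{4\bar a}.
\]
Also $b\n z\cdot(\n z-\n h)\ge\frac b2|\n z|^2-Cbs$. Therefore \eqref{sum} gives
\begin{equation}\label{cacc}
\int_{D_t}b|\n z|^2+\int\bar a\vp\le C\int_{D_t}\Big(bs+\frac1{\bar a}\Big).
\end{equation}

\smallskip\noindent
{\sc Step 4}: \emph{iteration.} Let $\nu_n(t)=\operatorname{meas}\{z>t\}$. For $t\ge t_0$ we have $\nu_n(t)\le2|\n v_n|_2^2\le C$. Suppose that $n\ge n_0$ is so large that $a(s_n)>e^{t+1+h_0}$. On $D_t$ we then have $s<s_n$, and $\bar a=a(s)$ is comparable to $e^t$. By (a2) and the definition of $\eps(t)$,
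\[
ce^{(2-q)t}\le b\le C\eps(t)e^t\qquad\text{on }D_t.
\]
So \eqref{cacc} implies the two inequalities
\begin{equation}\label{two}
\nu_n(t+1)\le C\big(\eps(t)+e^{-2t}\big)\nu_n(t),\qquad |\n\vp_t|_2^2\le Ce^{qt}\nu_n(t).
\end{equation}
By the first one, the nonincreasing function $\nu(t)=\limsup_n\nu_n(t)$ decays faster than every exponential.

Fix $t_1\ge t_0$, and let $n$ be large. By the second inequality in \eqref{two} and the Sobolev inequality,
\[
(t'-t)^2\nu_n(t')^{2/2^*}\le Ce^{qt_1}\nu_n(t)\qquad\text{for }t_1\le t<t'\le t_1+1.
\]
The usual De Giorgi iteration along the levels $t_1+1-2^{-j}$ shows that $\nu_n(t_1+1)=0$, provided that $e^{Nqt_1/2}\nu_n(t_1)$ is smaller than a fixed constant. By the decay of $\nu$, we can choose $t_1$ so that this holds for all large $n$. Then $a_n(|\n v_n|^2)\le e^{t_1+1+h_0}$ in $\RN$. Since $a(s_n)\to\infty$, the conclusion follows.
\end{proof}

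\begin{proof}[Proof of Theorem \ref{reg}]
By Lemma \ref{approx} and Proposition \ref{gradient}, $|\n u|^2\le1-\theta$. Fix $n$ with $s_n>1-\theta$. For small $t$, the maps $\Pi(u+t\xi)$ belong to $\X$, and $F=F_n$ on the range of their squared gradients. By \eqref{almost} and \eqref{firstvar}, $\tau_n(u)$ is bounded. Hence $H=\dv(a(|\n u|^2)\n u)$ is bounded. On a ball $B$ of radius $r$ we have $|u-\hat u|\le2r$, and by convexity
\[
\int_B\big(F_n(|\n u|^2)-F_n(|\n\hat u|^2)\big)\le-\int_BH\cdot(u-\hat u)\le Cr^{N+1}.
\]
Lemma \ref{holder} shows that $\n u$ is uniformly H\"older continuous.

A local minimizer of $E$ satisfies \eqref{almost}, because $V$ is Lipschitz. The same variations then give \eqref{eq}. The system is now uniformly elliptic, with $\n u$ in a compact subset of $\{|\xi|<1\}$. If $V$ is smooth, interior Schauder estimates on unit balls bound all the derivatives of $u$.
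\end{proof}

Proposition \ref{profiles} and Theorem \ref{reg} together prove the first assertion of Theorem \ref{general}.

\section{The positive mass case}\label{sec4}

Until the proof of Theorem \ref{general}(ii) we assume (V2). Choose an orthonormal basis $e_1,\dots,e_d$ of $\R^d$ such that $e_1,\dots,e_k$ span $T_pM$ and are eigenvectors of the Hessian of $V$ at $p$. Write the eigenvalues as $a(0)\mu_j^2$ with $\mu_j>0$, and set $\mu_j=1$ for $j>k$.

Let $u$ be a nonconstant local minimizer, and put
\[
w=u-p,\qquad f_j=(-\Delta+\mu_j^2)w_j,\qquad \varrho(x)=\|w\|_{L^2(B_1(x))}.
\]
All derivatives of $w$ are bounded, by Theorem \ref{reg}. The Gagliardo-Nirenberg inequality therefore gives
\begin{equation}\label{GN}
\|w\|_{C^2(B_1(x))}\le C_\vartheta\,\varrho(x)^\vartheta\qquad\text{for every }\vartheta\in(0,1).
\end{equation}
We have $|w_j|\le C|w|^2$ for $j>k$, and $\n_MV(u)=a(0)\sum_{j\le k}\mu_j^2w_je_j+O(|w|^2)$. Since $\n^2w$ is bounded, \eqref{eq} also gives $a(0)\Delta w=\n_MV(u)+O(|\n w|^2)$. Hence
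\begin{equation}\label{quadratic}
|f|\le C\big(|w|^2+|\n w|^2\big),\qquad \sup_{B_1(x)}|f|\le C\varrho(x)^{3/2}.
\end{equation}

We need a linear lemma, which rests on Malgrange's division argument.

\begin{Lem}\label{division}
Let $\mu,\sigma>0$, $g\in L^2(\RN)$ and $\phi=(-\Delta+\mu^2)g$, with $e^{\sigma|x|}\phi\in L^2(\RN)$. Suppose that $\sigma\le\mu$, or that
\begin{equation}\label{moments}
\irn e^{\mu\omega\cdot x}\phi(x)\,dx=0\qquad\text{for all }\omega\in\Sp^{N-1}.
\end{equation}
Then $|e^{y\cdot x}g|_2\le\eta^{-2}|e^{\sigma|x|}\phi|_2$ whenever $\eta>0$ and $|y|+\eta<\sigma$.
\end{Lem}

\begin{proof}
The Fourier transform $\hat\phi$ is holomorphic in the tube $T=\{|\operatorname{Im}\zeta|<\sigma\}$. Let $Z=\{\zeta\in T:\zeta\cdot\zeta+\mu^2=0\}$. If $\sigma\le\mu$, then $Z$ is empty. Otherwise $Z$ is a connected complex hypersurface, being a disc bundle over the sphere $i\mu\Sp^{N-1}$. This sphere is a totally real submanifold of $Z$ of maximal dimension, and $\hat\phi$ vanishes on it by \eqref{moments}. So $\hat\phi=0$ on $Z$. The gradient of $\zeta\cdot\zeta$ does not vanish on $Z$. In both cases, then, $G=\hat\phi/(\zeta\cdot\zeta+\mu^2)$ is a holomorphic extension of $\hat g$ to $T$.

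Let $\mathrm e$ be a real unit vector. For complex $\lambda$ we can write
\[
(\zeta+\eta\lambda \mathrm e)\cdot(\zeta+\eta\lambda \mathrm e)+\mu^2=\eta^2(\lambda-c_1)(\lambda-c_2).
\]
On $|\lambda|=1$ this has the same modulus as $\eta^2(1-\bar c_1\lambda)(1-\bar c_2\lambda)$. The mean value inequality gives
\[
\eta^4|G(\zeta)|^2\le\frac1{2\pi}\int_0^{2\pi}|\hat\phi(\zeta+\eta e^{it}\mathrm e)|^2\,dt\qquad\text{for }|\operatorname{Im}\zeta|<\sigma-\eta.
\]
Integrate in $\operatorname{Re}\zeta$ and use Plancherel's theorem on the right. This bounds $G(\cdot+iy)$ in $L^2$, uniformly for $|y|<\sigma-\eta$. By the Paley-Wiener theorem for tubes \cite[Chapter III, Theorem 2.3]{SW}, $G(\cdot+iy)$ is the Fourier transform of $e^{y\cdot x}g$. The estimate follows.
\end{proof}

Taking $y$ parallel to $x$, we obtain under the same hypotheses
\begin{equation}\label{local}
\|g\|_{L^2(B_1(x))}\le\eta^{-2}e^{\tau(1-|x|)}\,\big|e^{\sigma|\cdot|}\phi\big|_2\qquad\text{for }0\le\tau<\sigma-\eta.
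\end{equation}
Let $\Gamma_\mu$ be the decaying fundamental solution of $-\Delta+\mu^2$. It is positive and integrable, it decreases with $\mu$, and $\Gamma_\mu(x)\sim c|x|^{-(N-1)/2}e^{-\mu|x|}$ at infinity.

\begin{Prop}\label{tail}
There is $\mu=\mu(u)\in\{\mu_1,\dots,\mu_k\}$ such that:
\begin{itemize}
\item[(i)] $|w|+|\n w|+|\n^2w|\le C_\tau e^{-\tau|x|}$ for all $\tau<\mu$, and $|f|\le Ce^{-3\mu|x|/2}$;
\item[(ii)] for some $\mu'>\mu$, we have $|w_j|\le Ce^{-\mu'|x|}$ whenever $\mu_j\ne\mu$;
\item[(iii)] the amplitude
\[
\cA_u(\omega)=\sum_{j\le k,\ \mu_j=\mu}e_j\irn e^{\mu\omega\cdot x}f_j(x)\,dx,\qquad\omega\in\Sp^{N-1},
\]
is not identically zero.
\end{itemize}
\end{Prop}

\begin{proof}
Put $S(\tau)=\sup_xe^{\tau|x|}\varrho(x)$ and $\mu=\sup\{\tau:S(\tau)<\infty\}$.

\smallskip\noindent
{\sc Step 1}: $\mu>0$. Let $\mu_0=\min_j\mu_j$. Since $w_j=\Gamma_{\mu_j}*f_j$, \eqref{quadratic} gives $\varrho\le C\,\Gamma_{\mu_0}*\varrho^{3/2}$. Fix $\tau\in(0,\mu_0)$ and let $\chi_L=\min\{e^{\tau|x|},L\}$. Then $\chi_L(x)\le e^{\tau|x-y|}\chi_L(y)$, and $e^{\tau|x|}\Gamma_{\mu_0}\in L^1$. Since $\varrho\to0$ at infinity,
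\[
\sup\chi_L\varrho\le C\sup\chi_L\varrho^{3/2}\le C'+\tfrac12\sup\chi_L\varrho,
\]
with $C'$ independent of $L$. Letting $L\to\infty$, we get $S(\tau)<\infty$.

\smallskip\noindent
{\sc Step 2}: $\mu<\infty$. Suppose that $\mu=\infty$. By \eqref{GN} and integration by parts, each $f_j$ satisfies \eqref{moments} with mass $\mu_j$. By \eqref{quadratic}, $|e^{(3\tau/2-1)|x|}f|_2\le CS(\tau)^{3/2}$. So \eqref{local} with $\eta=1/2$ gives
\[
S(\tfrac32\tau-2)\le Ce^{3\tau/2}S(\tau)^{3/2}\qquad\text{for }\tau\ge5,
\]
with $C$ independent of $\tau$. Let $\tau_i=4+(3/2)^i$ and $L_i=\max\{\log S(\tau_i),0\}$. Then $L_{i+1}\le\frac32L_i+C(3/2)^i$. Hence $L_i\le C_1i(3/2)^i$ for $i\ge1$, and
\[
\log\varrho(x)\le(3/2)^i(C_1i-|x|).
\]
Choosing $i=\lfloor|x|/(2C_1)\rfloor$, we see that $\varrho$ decays faster than every Gaussian. By \eqref{GN}, so do $w$, $\n w$ and $\n^2w$.

We now use the classical Carleman inequality with a Gaussian weight. For $\lambda\ge1$, let $g=e^{\lambda|x|^2/2}w$. Then $e^{\lambda|x|^2/2}\Delta w=\mathsf Sg+\mathsf Ag$, where $\mathsf S=\Delta+\lambda^2|x|^2$ is symmetric and $\mathsf A=-2\lambda x\cdot\n-N\lambda$ is antisymmetric. Their commutator is $[\mathsf S,\mathsf A]=4\lambda(-\Delta+\lambda^2|x|^2)$. Therefore
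\[
|e^{\lambda|x|^2/2}\Delta w|_2^2\ge4\lambda D,\qquad D:=|\n g|_2^2+\lambda^2\big||x|g\big|_2^2.
\]
On the other hand, $N\lambda|g|_2^2\le D$ and $|e^{\lambda|x|^2/2}\n w|_2^2\le2D$. By \eqref{quadratic}, $|\Delta w|\le C(|w|+|\n w|)$. Thus $4\lambda D\le CD$, with $C$ independent of $\lambda$. This forces $w=0$, a contradiction.

\smallskip\noindent
{\sc Step 3}: \emph{conclusion.} Assertion (i) follows from \eqref{GN} and \eqref{quadratic}. Call a component $w_j$ \emph{fast} if $\|w_j\|_{L^2(B_1(x))}\le Ce^{-\mu'|x|}$ for some $\mu'>\mu$. By interpolation, this is equivalent to a pointwise bound of the same kind. There are four cases.
\begin{itemize}
\item If $j>k$, then $w_j$ is fast because $|w_j|\le C|w|^2$.
\item If $\mu_j>\mu$, then $w_j$ is fast by \eqref{local} with $\sigma=\min\{\mu_j,5\mu/4\}$.
\item If $\mu_j<\mu$, then $f_j$ satisfies \eqref{moments} with mass $\mu_j$, by (i) and integration by parts. So $w_j$ is fast by \eqref{local} with $\sigma=5\mu/4$.
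\item If $j\le k$, $\mu_j=\mu$ and $e_j\cdot\cA_u\equiv0$, then $w_j$ is fast for the same reason.
\end{itemize}
This proves (ii). By the definition of $\mu$, not all components are fast. Hence $\mu=\mu_j$ for some $j\le k$, and (iii) holds.
\end{proof}

\begin{Prop}\label{binding}
Let $u^1,u^2$ be minimizers in nonzero classes $\alpha_1,\alpha_2$. If $\cA_{u^1}(\omega_1)\cdot\cA_{u^2}(\omega_2)>0$ for some $\omega_1,\omega_2\in\Sp^{N-1}$, then $m_{\alpha_1+\alpha_2}<m_{\alpha_1}+m_{\alpha_2}$.
\end{Prop}

\begin{proof}
The two amplitudes are not orthogonal, so $\mu(u^1)=\mu(u^2)=:\mu$. After composing $u^2$ with a rotation in $SO(N)$, we may assume that $\omega_1=\omega$ and $\omega_2=-\omega$. Let $w^i=u^i-p$ and $y=R\omega$, and set
\[
U_R=\Pi\big(p+w^1+w^2(\cdot-y)\big).
\]
At each point, one of $w^1$ and $w^2(\cdot-y)$ is small together with its gradient, uniformly as $R\to\infty$. Since $\sup|\n u^i|<1$, it follows that $U_R\in\X$ for large $R$. By Lemma \ref{classes}, $[U_R]=\alpha_1+\alpha_2$.

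For $(z,\xi)\in\R^d\times\R^{d\times N}$, let
\[
\ell(z,\xi)=F\big(|d\Pi(p+z)\xi|^2\big)+V\big(\Pi(p+z)\big).
\]
This function is smooth near the closure of the set of values of $(w^1,\n w^1)$ and $(w^2,\n w^2)$. We modify it away from that compact set so that $\ell\in C_c^\infty$. We have $\ell(0)=0$ and $\ell'(0)=0$. For $|Y|\le|X|$, Taylor's formula gives
\[
\ell(X+Y)-\ell(X)-\ell'(X)Y-\ell(Y)=\int_0^1(1-t)\big(\ell''(X+tY)-\ell''(tY)\big)(Y,Y)\,dt=O(|X||Y|^2).
\]
Also $\ell'(Y)X-\ell''(0)(X,Y)=O(|X||Y|^2)$. By symmetry, for all $X,Y$,
\begin{equation}\label{taylor}
\ell(X+Y)-\ell(X)-\ell(Y)=\ell'(X)Y+\ell'(Y)X-\ell''(0)(X,Y)+O\big(|X|^{3/2}|Y|^{3/2}\big).
\end{equation}

Apply this with $X=(w^1,\n w^1)(x)$ and $Y=(w^2,\n w^2)(x-y)$, and integrate. The integral of $\ell'(X)Y$ is the first variation of $E$ at $u^1$ along $t\mapsto\Pi(u^1+tw^2(\cdot-y))$, so it vanishes. The same holds for $\ell'(Y)X$. By Proposition \ref{tail}(i), the integral of the error is $O(e^{-5\mu R/4})$. Finally,
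\[
\ell''(0)\big((z,\xi),(z',\xi')\big)=a(0)\sum_{j\le k}\big(\xi_j\cdot\xi_j'+\mu_j^2z_jz_j'\big).
\]
After an integration by parts, we obtain
\[
E(U_R)-m_{\alpha_1}-m_{\alpha_2}=-a(0)\sum_{j\le k}\irn f^1_j(x)\,w^2_j(x-y)\,dx+O(e^{-5\mu R/4}).
\]

By Proposition \ref{tail}(i) and (ii), the terms with $\mu_j\ne\mu$ are $o(\Gamma_\mu(y))$. Since $w_j^2=\Gamma_\mu*f_j^2$ when $\mu_j=\mu$, the remaining terms add up to
\[
\irn\Gamma_\mu(y-z)\Phi(z)\,dz,\qquad\text{where}\quad\Phi(z)=\sum_{j\le k,\ \mu_j=\mu}\irn f_j^1(x+z)f_j^2(x)\,dx.
\]
Here $|\Phi(z)|\le Ce^{-5\mu|z|/4}$, so the region $|y-z|<1$ contributes $o(\Gamma_\mu(y))$. Elsewhere the ratio $\Gamma_\mu(y-z)/\Gamma_\mu(y)$ is at most $C(1+|z|)^{(N-1)/2}e^{\mu|z|}$, and it tends to $e^{\mu\omega\cdot z}$ as $R\to\infty$. Moreover $\irn e^{\mu\omega\cdot z}\Phi(z)\,dz=\cA_{u^1}(\omega)\cdot\cA_{u^2}(-\omega)$. By dominated convergence,
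\[
E(U_R)=m_{\alpha_1}+m_{\alpha_2}-a(0)\Gamma_\mu(R\omega)\big(\cA_{u^1}(\omega)\cdot\cA_{u^2}(-\omega)+o(1)\big).
\]
The conclusion follows for large $R$.
\end{proof}

By Lemma \ref{subadd}, the classes in \eqref{split} satisfy $m_{\alpha_i+\alpha_j}=m_{\alpha_i}+m_{\alpha_j}$ for $i\ne j$. Proposition \ref{binding} thus shows that, for any choice of minimizers $u^i$ in the classes $\alpha_i$,
\begin{equation}\label{obtuse}
\cA_{u^i}(\omega)\cdot\cA_{u^j}(\omega')\le0\qquad\text{for all }i\ne j\text{ and all }\omega,\omega'\in\Sp^{N-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha=0$, then $m_0=0$, the only minimizer is $u\equiv p$, and \eqref{sob} gives the convergence of minimizing sequences. Let $\alpha\ne0$. In view of Theorem \ref{reg} and Propositions \ref{profiles} and \ref{tail}, it suffices to show that $l=1$ in Proposition \ref{profiles}.

The eigenspaces of the Hessian of $V$ at $p$ are $\cG$-invariant. So $\mu_1=\dots=\mu_k=:\mu$. Suppose that $l\ge2$, and choose $\omega_i$ such that $\xi_i=\cA_{u^i}(\omega_i)\ne0$ for $i=1,2$.

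Let $T\in\cG$. Since $\cG$ is connected and fixes $p$, the map $T\circ u^2$ is also a minimizer in the class $\alpha_2$. We can write $T(y)-p=dT_pQ(p)(y-p)+r(y)$, where $r$ is smooth and vanishes to second order at $p$. The function $r(u^2)$ and its first two derivatives decay at a rate larger than $\mu$. After integration by parts, it contributes nothing to the amplitude. Thus $\cA_{T\circ u^2}=dT_p\,\cA_{u^2}$, and \eqref{obtuse} gives
\[
\xi_1\cdot dT_p\,\xi_2\le0\qquad\text{for all }T\in\cG.
\]
The Haar average of $dT_p\,\xi_2$ is a fixed vector. It is zero, because the action is irreducible and $k\ge2$. So $\xi_1\cdot dT_p\,\xi_2=0$ for all $T$. This is impossible, since the orbit of $\xi_2$ spans $T_pM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm(i)}]
By \eqref{obtuse} and Proposition \ref{tail}(iii), there are $l$ nonzero vectors in $T_pM$ with pairwise nonpositive inner products. It is well known that then $l\le2k$. Indeed, at most one of the vectors is a negative multiple of the first. The remaining ones have nonzero projections onto the orthogonal complement of the first, again with pairwise nonpositive inner products. One concludes by induction on $k$.
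\end{proof}

\begin{Rem}\label{product}
Let $M=\Sp^N\times\Sp^N$, $V(y)=|y-p|^2$ and $a(s)=(1-s)^{-1/2}$. The class $(1,1)$ contains no minimizer. To see this, note that $F(s_1+s_2)\ge F(s_1)+F(s_2)$, with equality at a finite value only if $s_1s_2=0$. With Lemma \ref{subadd}, this shows that $m_{(1,1)}$ is twice the degree one level of $\Sp^N$. The components of a minimizer $(u_1,u_2)$ would therefore be degree one minimizers, with $|\n u_1||\n u_2|\equiv0$. But these components are smooth solutions of an analytic elliptic system. They are therefore analytic \cite{Mor}, and they are nonconstant, a contradiction.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{flat}]
Give $M=\Sp^N\times\Sp^1$ a warped product metric in which an open subset is isometric to the shell $\Omega=\{1/2<|y|<2\}\subset\R^{N+1}$. Choose smooth functions $W_1,W_2\ge0$ on $M$ which equal $(|y|^2-1)^2$ and $|y-p|^2$ on $\Omega$, with $W_1>0$ outside $\Omega$. Then $V=\lambda W_1+W_2$ satisfies (V0) and (V2).

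Testing with a map into the unit sphere, we find that the level $m_1$ of the generator of $\pi_N(M)$ is bounded independently of $\lambda$. By Theorems \ref{general} and \ref{reg}, there is a smooth nonconstant minimizer $u$ in some class, with $E(u)\le m_1$. So $\irn W_1(u)\,dx\le C/\lambda$. The function $W_1(u)$ has a Lipschitz constant independent of $\lambda$, hence $\sup W_1(u)\to0$ as $\lambda\to\infty$. For large $\lambda$, the image of $u$ therefore lies in a compact subset of $\Omega$. Viewed as a map into $\R^{N+1}$, $u$ is the required local minimizer.
\end{proof}

We now drop (V2) and assume (V1) with $\gamma<2$.

\begin{proof}[Proof of Theorem \ref{general}{\rm(ii)}]
Let $u$ be a minimizer in its class, and $w=u-p$. By Theorem \ref{reg}, $\n w\to0$ at infinity. For large $r$, let $\mathcal E(r)$ be the energy of $u$ outside $B_r$, and let
\[
\eps(r)=\sup_{|x|\ge r}|w|,\qquad h(r)=\eps(r)^{1-\gamma/2}.
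\]
The Lipschitz bound and (V1) give $\eps(r)^{N+\gamma}\le C\mathcal E(r)$.

Suppose that $\eps(r)>0$. Take a cut-off $\eta$ with $\eta=1$ on $B_r$, $\eta=0$ outside $B_{r+h(r)}$ and $|\n\eta|\le1/h(r)$. Then $|w|^2|\n\eta|^2\le|w|^\gamma$. So for large $r$ the map $\Pi(p+\eta w)$ has a small gradient outside $B_r$, and it is an admissible competitor. Minimality and (V1) give
\[
\mathcal E(r)\le C\int_{B_{r+h(r)}\setminus B_r}\big(|\n w|^2+|w|^\gamma\big)\,dx\le C\big(\mathcal E(r)-\mathcal E(r+h(r))\big).
\]
Hence $\mathcal E(r+h(r))\le\vartheta\mathcal E(r)$ for a fixed $\vartheta<1$. Along the sequence $r_{i+1}=r_i+h(r_i)$, both $\mathcal E(r_i)$ and $h(r_i)$ decay geometrically. So $r_i$ has a finite limit $r_\infty$, and $u=p$ outside $B_{r_\infty}$.

Now take minimizers in the classes $\alpha_i$ of \eqref{split} and place them in disjoint balls. The resulting map has class $\alpha$ and energy $m_\alpha$.
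\end{proof}

\section{The zero mass case}\label{sec5}

Under (V1$'$), the tails need not decay exponentially and Proposition \ref{binding} is not available. The splitting \eqref{split} and Theorem \ref{reg} still hold. We combine them with energy bounds, as was done for the Skyrme and Faddeev models in \cite{Est,LY}.

\begin{proof}[Proof of Theorem \ref{general}{\rm(iii)}]
Identify $\pi_3(\Sp^2)$ with $\mathbb Z$ by the Hopf invariant. For each $j\ge1$ there is a based map $\Sp^2\to\Sp^2$ of degree $j^2$ with Lipschitz constant at most $Cj$. Compose it with a fixed smooth map $\R^3\to\Sp^2$ of Hopf invariant one, equal to $p$ outside a ball. The composition has Hopf invariant $j^4$. After a dilation it has $|\n u|\le1/2$ and equals $p$ outside $B_{Cj}$. Hence $m_{j^4}\le Cj^3$.

By Lemma \ref{subadd}, the splitting \eqref{split} of $\alpha=j^4$ has at most $Cj^3$ terms. One of them satisfies $|\alpha_i|\ge j/C$. So the set of classes containing a minimizer is unbounded.
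\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm(iv)}]
Here $F(s)=s/(1+\sqrt{1-s})$, and $\sqrt s\,(1+\sqrt{1-s})\le3\sqrt3/4$ on $[0,1]$. The Jacobian of $u\in\X$ satisfies $|J_u|\le(|\n u|^2/3)^{3/2}$. It follows that $F(|\n u|^2)\ge4|J_u|$. Since $\Sp^3$ has volume $2\pi^2$, the area formula gives
\begin{equation}\label{lower}
m_j\ge8\pi^2|j|\qquad\text{for }j\in\mathbb Z.
\end{equation}

Take $p=(1,0,0,0)$ and $L=\sqrt3\pi$. With $r=|x|$, define
\[
u(x)=\Big(-\cos\frac r{\sqrt3},\ \frac xr\sin\frac r{\sqrt3}\Big)\quad\text{for }r\le L,\qquad u(x)=p\quad\text{for }r\ge L.
\]
This map has degree $\pm1$, and $|\n u|^2=\frac13+2r^{-2}\sin^2(r/\sqrt3)\le1$ in $B_L$. A reflection of $\R^3$ shows that $m_1=m_{-1}$, and that one level is attained if the other is. Since $F(s)\le s$,
\[
m_1\le|\n u|_2^2=4\pi\Big(\frac{L^3}9+L\Big)=4\sqrt3\,\pi^2\Big(1+\frac{\pi^2}3\Big)<30\pi^2.
\]

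Consider the splitting \eqref{split} of $\alpha=1$, and suppose that no $\alpha_i$ equals $\pm1$. Then $l\ge2$, and $\sum_i|\alpha_i|$ is odd and at least $4$. So it is at least $5$, and \eqref{lower} gives $m_1\ge40\pi^2$, a contradiction. Hence $m_1$ and $m_{-1}$ are attained.
\end{proof}

\end{document}
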